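\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\five}{\hat\varphi_5}
\newcommand{\hpsi}{\hat\psi}
\newcommand{\htau}{\hat\tau}
\newcommand{\hkappa}{\hat\kappa}
\newcommand{\N}{\mathbb N}

\title{The Simplest Undecidable Modal Logics\\ Have Five Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra and Schnoor showed that a universal first-order formula without equality can define an undecidable modal logic. We determine how short such a formula can be. Modal satisfiability is coRE-complete over the frames satisfying $xRy\wedge yRz\rightarrow xRz\vee yRx\vee zRy$. It is decidable for every universal equality-free formula with at most four occurrences of atoms. Both statements also hold for global satisfiability.
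\end{abstract}

\section{Introduction}

Most familiar modal logics arise from very short conditions on frames. Reflexivity is written with one atom, symmetry with two, and transitivity with three. The resulting logics are decidable. Hemaspaandra and Schnoor~\cite{HS11} looked for a simplest undecidable logic of this kind, and found one whose frame condition is universal and avoids equality. Their condition is long, however, and their paper leaves open where undecidability begins.

We show that it begins at exactly five atoms. Undecidability already results from asking for transitivity only along edges that have no reverse edge. The larger part of the paper proves that no formula with four atoms suffices, whatever its Boolean structure and its number of variables.

\section{Preliminaries}

We use unimodal logic with its Kripke semantics; see~\cite{BRV} for standard notions. The \emph{basic frame language} is first-order logic with one binary relation $R$, the connectives $\neg,\wedge,\vee,\rightarrow$, and no equality. All variables in frame conditions are universally quantified. The \emph{size} of a formula is its number of occurrences of atoms. A \emph{clause} is a disjunction of literals, often written as an implication. It is \emph{Horn} if at most one literal is positive.

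The problem $\mathsf K(\hpsi)$-\textsf{SAT} asks whether a given modal formula is true at some world of a model based on a $\hpsi$-frame. The \emph{global} problem asks for truth at all worlds. Both are in coRE by the standard translation. We call $\hpsi$ \emph{tame} if both are decidable.

In a frame $(W,R)$, we say that $x$ \emph{sees} $y$ if $xRy$. The sets of successors and predecessors of $x$ are $\Out(x)$ and $\In(x)$. Two worlds, possibly equal, are \emph{adjacent} if one sees the other. An edge $xRy$ is \emph{symmetric}, written $x\sim y$, if also $yRx$; this includes loops. Otherwise it is \emph{strict}, written $xSy$. Paths may repeat worlds. Subframes are induced, so they inherit universal formulas. The \emph{converse} of a frame or formula is obtained by reversing $R$.

\section{Relation with previous work}

Hemaspaandra~\cite{H96} proved undecidability of global satisfiability for a universal formula with equality. The theorem of~\cite{HS11} concerns local satisfiability and uses nine variables and no equality. Kiero\'nski, Michaliszyn, and Otop~\cite{KMO11} reduced the number of variables to three, which is optimal. For the global problem they use the clause
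\[xRy\wedge xRz\rightarrow yRx\vee zRx\vee yRz\vee zRy\]
of size six, which they modify for the local problem. Michaliszyn~\cite{M26} credits the journal version~\cite{MOK15} with a single clause for the local problem, and proves that no algorithm recognizes the universal formulas whose logic is decidable. We know of no earlier undecidable example of size below six.

Two ideas in our hardness proof come from~\cite{HS11,KMO11}: symmetric edges are exempt from the frame condition, and modular counters in the valuation force edges to be strict. The use of a world that sees the whole grid also follows~\cite{HS11}. The difference is that here one composition rule builds both the grid and the edges from that world.

For decidability we rely on the following results. They leave out many formulas of size four, such as $xRy\wedge xRz\rightarrow yRz\vee zRy$.

\begin{theorem}\label{known}
A universal formula is tame if it is a conjunction of Horn clauses~\cite{MOK15}, implies transitivity~\cite{MO13}, or is equivalent to a two-variable sentence (by~\cite{Mor75} and the standard translation).
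\end{theorem}

\section{Main Result}

\begin{theorem}\label{main}
Let $\five$ be the clause $xRy\wedge yRz\rightarrow xRz\vee yRx\vee zRy$.
\begin{enumerate}
\item $\mathsf K(\five)$-\textsf{SAT} and its global version are $\mathrm{coRE}$-complete.
\item For every universal formula $\hpsi$ of size at most four over the basic frame language, $\mathsf K(\hpsi)$-\textsf{SAT} and its global version are decidable.
\end{enumerate}
\end{theorem}

Thus $\five$ minimizes the numbers of atoms, variables, and clauses at the same time. The second part concerns the language of the main theorem of~\cite{HS11}; we make no claim about formulas with equality.

The clause $\five$ is the frame correspondent of the Sahlqvist formula
\[p\wedge\Diamond(q\wedge\Box\neg p\wedge\Diamond(r\wedge\Box\neg q))\rightarrow\Diamond r.\]
Hence adding this one axiom to $\mathsf K$ gives an undecidable normal logic.

\section{Proof of the main result}

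\subsection{Tilings and the plan of the proof}

A \emph{domino system} is a finite set $D$ with relations $D_1,D_2\subseteq D^2$. Let $e_1=(1,0)$ and $e_2=(0,1)$. A \emph{tiling} is a map $t\colon\N^2\to D$ with $(t(p),t(p+e_i))\in D_i$ for all $p$ and $i$. The existence of a tiling is coRE-complete~\cite{Ber66}. The proof has three stages.
\begin{enumerate}
\item We reduce tiling to satisfiability. A modal formula creates one path, and $\five$ folds it into a grid (Sections~\ref{fo} and~\ref{modal}).
\item We develop tools for replacing a model by a simpler one (Section~\ref{tools}).
\item We apply them to all clauses of size at most four (Sections~\ref{strict}--\ref{rest}), and then to the other formulas of that size (Section~\ref{conj}).
\end{enumerate}

\subsection{Expressing the grid: Universal first-order aspects}\label{fo}

The clause $\five$ says that $xSySz$ implies $xRz$. We need a grid that is generated from a path by such compositions.

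\begin{definition}
For $p=(a,b)$ let $\delta(p)=(1,-1)$ if $a+b$ is odd, and $\delta(p)=(-1,1)$ otherwise. Let $\Delta(p)=\{e_1,e_2,\delta(p)\}$, and let $G$ consist of the pairs $(p,q)$ of points of $\N^2$ with $q-p\in\Delta(p)$.
\end{definition}

For $0\le i\le n$ put $p^n_i=(i,n-i)$ if $n$ is odd, and $p^n_i=(n-i,i)$ if $n$ is even. Ordering these points first by $n$ and then by $i$ gives the usual zigzag enumeration of $\N^2$. Let $p^+$ be the point after $p$. All pairs $(p,p^+)$ are in $G$, and all edges of $G$ go forward in this order.

\begin{lemma}\label{zigzag}
If $(p,q)\in G$ and $q\ne p^+$, then $(p,s),(s,q)\in G$ for some $s$.
\end{lemma}
\begin{proof}
We have $p=p^n_i$ and $q=p^{n+1}_j$ with $i+j\in\{n,n+1\}$. If $i+j=n+1$, take $s=p^{n+1}_{j-1}$. Otherwise $i<n$, because $q\neq p^+$, and we take $s=p^n_{i+1}$.\qed
\end{proof}

\subsection{Expressing the grid: Modal aspects}\label{modal}

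Let $[p]\in\mathbb Z_4^2$ be the residue of $p$; it determines $\Delta(p)$. Our variables are $u$, the elements of $D$, a variable $c_\alpha$ for each $\alpha\in\mathbb Z_4^2$, and $f_1,f_2$. The intended meaning of $f_i$ is that the $i$th coordinate is zero. Let $\theta_p$ be the conjunction of literals over $f_1,f_2$ that describes $p$ in this sense. Computing modulo $4$, put
\[\ell_\alpha=c_\alpha\wedge\Box\neg u\wedge\bigwedge\{\Box\neg c_\beta\mid\alpha-\beta\in\Delta(\beta)\}.\]

\begin{definition}
Let $\phi_D=u\wedge\Box(\Box\neg u\rightarrow\chi)\wedge\Diamond(\ell_{[(0,0)]}\wedge f_1\wedge f_2)$. Here $\chi$ is the conjunction of a formula saying that exactly one $t\in D$ holds and of the following formulas, for all $\alpha$ and $\{i,j\}=\{1,2\}$:
\begin{align}
c_\alpha\wedge t&\rightarrow\Box\big(c_{\alpha+e_i}\rightarrow\textstyle\bigvee_{(t,t')\in D_i}t'\big)&&(t\in D),\label{tile}\\
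c_\alpha\wedge l&\rightarrow\Box(c_{\alpha+e_i}\rightarrow\neg f_i\wedge l)&&(l\in\{f_j,\neg f_j\}),\label{flag}\\
c_{[p]}\wedge\theta_p&\rightarrow\Diamond\ell_{[p^+]}&&(p\in\N^2).\label{next}
\end{align}
\end{definition}

Since $[p]$ and $\theta_p$ determine $[p^+]$, line~\eqref{next} is a fixed finite list with one formula for each premise. The next lemma proves Theorem~\ref{main}(1).

\begin{lemma}
Over $\five$-frames the following are equivalent: (a) $D$ has a tiling; (b) $\Diamond\Diamond\phi_D$ is globally satisfiable; (c) $\phi_D$ is satisfiable.
\end{lemma}
\begin{proof}
Assume (a). Take the worlds $\N^2\cup\{r,h\}$ and let $B=(G\circ G)\setminus G$. The edges are those of $G\cup B\cup B^{-1}$, those from $r$ to all of $\N^2$, and all pairs that involve $h$. As $G$ and $B$ go forward, the strict edges are exactly those of $G$ and $\{r\}\times\N^2$. So $\five$ holds.

Make $u$ true only at $r$. Give the other variables their intended values on $\N^2$, and make them false at $r$ and $h$. An edge within $\N^2$ changes each coordinate by at most $2$. If this change is congruent modulo $4$ to a vector in $\{-1,0,1\}^2$, it therefore equals that vector. Consequently $p$ satisfies $\ell_{[p]}$, and its only successor satisfying $c_{[p]+e_i}$ is $p+e_i$. Thus $\chi$ holds on $\N^2$. Since $\Box\neg u$ fails at $h$, the formula $\phi_D$ holds at $r$. Every world reaches $r$ through $h$, which gives (b).

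Clearly (b) implies (c). Assume that $\phi_D$ holds at a world $r$. Along the zigzag we choose successors $w_p$ of $r$ that satisfy $\ell_{[p]}\wedge\theta_p$, and hence $\chi$, such that $w_sRw_p$ whenever $(s,p)\in G$. The last conjunct of $\phi_D$ provides $w_{(0,0)}$.

Suppose that we have reached $p$, and let $q=p^+$. By~\eqref{next}, $w_p$ has a successor $w_q$ satisfying $\ell_{[q]}$. The formulas $\ell_\alpha$ ensure that no chosen world sees $r$, and that $w_{s'}$ does not see $w_s$ if $(s,s')\in G$. Hence $rSw_pSw_q$, and $rRw_q$ follows. In the same way, Lemma~\ref{zigzag} gives $w_sRw_q$ for all $(s,q)\in G$, by induction on the distance from $s$ to $q$ in the zigzag. Finally $q=s+e_i$ for some earlier $s$ and some $i$, so $w_q$ satisfies $\theta_q$ by~\eqref{flag}.

By~\eqref{tile}, the dominoes true at the worlds $w_p$ form a tiling.\qed
\end{proof}

\subsection{Properties of colored frames}\label{tools}

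We turn to decidability. A \emph{coloring} of a frame is a map $c$ from $W$ onto a finite set. A pair of colors is \emph{admissible} if it equals $(c(x),c(y))$ for some edge $xRy$.

\begin{definition}
A \emph{replica} of $(W,R,c)$ is a colored frame with the same colors such that every edge has an admissible pair of colors, and for every world $v$ there is an $x\in W$ of the same color such that $v$ sees all colors that $x$ sees.
\end{definition}

Color each world of a model by the set of subformulas of $\phi$ that it satisfies. In a replica, read the valuation off the colors. By induction, each world satisfies exactly the subformulas in its color. Replicas therefore preserve local and global satisfiability. A replica of a replica is a replica, and so is a replica for a finer coloring.

We use three standard constructions.
\begin{itemize}
\item Choose one world of each color and, repeatedly, one successor of each available color. This gives a countable subframe that is a replica, so we may assume countability when needed.
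\item The \emph{unraveling} is the forest of all finite paths. A path $v$ inherits the color of its last world $h(v)$.
\item A \emph{filtration} is a finite colored frame whose edges have admissible color pairs, together with a surjection from $W$ that preserves colors and edges. One example is the \emph{quotient} by $c$, whose worlds are the colors and whose edges are the admissible pairs.
\end{itemize}
A formula $\hpsi$ \emph{admits filtration} if every colored $\hpsi$-frame has a filtration satisfying $\hpsi$. In that case its converse admits filtration too.

\begin{lemma}\label{criterion}
Suppose that every colored $\hpsi$-frame has a replica that satisfies $\hpsi$ and is finite, or countable of finite treewidth, or defined in a countable finitely labeled forest by a fixed monadic second-order formula. Then $\hpsi$ is tame.
\end{lemma}
\begin{proof}
Monadic second-order satisfiability is decidable over countable labeled forests~\cite{Rab69} and, uniformly in $k$, over countable structures of treewidth at most $k$~\cite{Cou89}. So both problems are in RE as well as in coRE.\qed
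\end{proof}

For a relation $T$ on $W$, a coloring $d$ is \emph{$T$-regular} if $d(x)$ determines the set $d(T(x))$. We call $T$ \emph{shallow} if for some $n$ every $T$-path meets at most $n$ strong components of $T$, and for each strong component $C$ there are at most $n$ sets $T(x)\cap C$ with $x\in C$.

\begin{lemma}\label{shallow}
If $T$ is shallow, every coloring $c$ has a $T$-regular refinement.
\end{lemma}
\begin{proof}
The height of a component $C$ is the largest number of components met by a path starting in $C$. We define $d$ by induction on height. Give each $x\in C$ an index $i(x)\le n$ that, within $C$, determines $T(x)\cap C$. Let $e(x)$ consist of the height of $C$, $c(x)$, $i(x)$, and $d(T(x)\setminus C)$. Put
\[E_C=\{(e(y),e(z))\mid y,z\in C,\ yTz\},\qquad d(x)=(e(x),E_C).\]
Each height contributes finitely many values. Moreover $d(T(x)\cap C)=\{(e',E_C)\mid(e(x),e')\in E_C\}$, so $d$ is $T$-regular.\qed
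\end{proof}

The next lemma is a variant of Fine's selection of maximal points~\cite{Fine85}. A \emph{forward clause} has premise $xRy\wedge yRz$ or $xRy\wedge xRz$, possibly with the added condition $c(y)=c(z)$, and a disjunction of atoms as its conclusion. Such clauses are preserved by surjective color-preserving bounded morphisms, since the premise can be lifted starting from $x$.

\begin{lemma}\label{maximal}
Every colored frame $F$ has a replica $F^*$ that satisfies all forward clauses true in $F$, and a replica $F^\circ$ that is a subframe of $F^*$, such that distinct worlds of $F^\circ$ of equal color have $\subseteq$-incomparable predecessor sets in $F^*$.
\end{lemma}
\begin{proof}
Let $F^*$ be the ultrafilter extension. It is a color-preserving bounded morphic image of an ultrapower of $F$ (see~\cite[Theorem 3.17]{BRV} and its proof). So it is a replica and inherits forward clauses. In its compact Stone topology, the color classes and the sets $\Out(x)$ are closed.

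Consider a nonempty chain of sets $\In(y)$, where the worlds $y$ have color $a$. The class of color $a$ and the sets $\Out(x)$, for $x$ in the union of the chain, have the finite intersection property. Hence the union lies in $\In(y')$ for some $y'$ of color $a$. By Zorn's lemma, every $\In(y)$ is contained in a predecessor set that is maximal for the color of $y$. Let $F^\circ$ contain one representative for each color and each such maximal set. No world loses a successor color.\qed
\end{proof}

Some clauses can be handled by their syntax alone. The \emph{graph} of a clause joins two distinct variables if they occur in a common literal. If this graph is a forest, we call the clause \emph{acyclic}. Quantifying its variables from the leaves inward shows that it is equivalent to a two-variable sentence. So conjunctions of acyclic clauses are tame.

A negative literal is \emph{pendant} if one of its variables occurs in no other literal. A clause is \emph{stable} if it has no literal $\neg vRv$ and its non-pendant negative literals have pairwise disjoint variables.

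\begin{lemma}\label{stable}
Stable clauses are preserved by the quotient by any coloring that records which worlds have a successor and which have a predecessor.
\end{lemma}
\begin{proof}
Take an assignment of colors that makes all negated atoms true. Lift the non-pendant ones to edges independently, and choose arbitrary representatives for the other variables. By the assumption on the coloring, we can then reassign the private variables of the pendant literals so that their atoms become true. Some positive literal now holds, and it passes to the quotient.\qed
\end{proof}

\subsection{Clauses about strict edges}\label{strict}

Consider a clause with the literals $\neg xRy$ and $yRx$, one literal on $\{x,z\}$, and one of the opposite sign on $\{y,z\}$. It imposes one of the following inclusions on every strict edge $xSy$. The two conditions in each row are converse to each other.
\[\begin{array}{ll@{\qquad}ll}
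\text{(S1)}&\Out(y)\subseteq\Out(x)&\text{(S2)}&\In(x)\subseteq\In(y)\\
\text{(S3)}&\Out(x)\subseteq\Out(y)&\text{(S4)}&\In(y)\subseteq\In(x)\\
\text{(S5)}&\Out(x)\subseteq\In(y)&\text{(S6)}&\In(y)\subseteq\Out(x)\\
\text{(S7)}&\Out(y)\subseteq\In(x)&\text{(S8)}&\In(x)\subseteq\Out(y)
\end{array}\]

\begin{lemma}\label{transport}
Let a colored frame satisfy one of these conditions. Let $T=S$ if the left side of the inclusion mentions $x$, and $T=S^{-1}$ otherwise. If $T$ is shallow, in particular if strict paths have bounded length, then some filtration satisfies the same condition.
\end{lemma}
\begin{proof}
Take the quotient by a $T$-regular refinement. Consider a strict edge of the quotient and a color in the left side of the inclusion. This membership is witnessed by an edge at some representative $m$ of the relevant endpoint. The strict edge comes from a strict edge of the frame, and by regularity we may choose that edge with endpoint $m$. The inclusion in the frame gives the required edge.\qed
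\end{proof}

\begin{lemma}\label{s14}
Conditions (S1)--(S4) are tame.
\end{lemma}
\begin{proof}
It suffices to find a replica that satisfies the condition and has strict paths of bounded length. Under (S3), $xSy$ forces $y$ to be reflexive and $x$ to be irreflexive. So no two strict edges are consecutive. The same holds for the converse (S4).

Condition (S2) is a forward clause, so it holds in $F^*$ and $F^\circ$. Suppose that a strict path in $F^\circ$ has $c(x_i)=c(x_j)$ with $i<j$. Predecessor sets in $F^*$ increase along the path, so $x_i=x_j$, and thus $j\ge i+2$. Then $x_{i+1}\in\In(x_{i+2})\subseteq\In(x_i)$, contradicting strictness.

For (S1), give each node $v$ of the unraveling a list $\sigma(v)$ of ancestors that ends with $v$. For a root, $\sigma(v)=(v)$. If $v$ is a child of $u$, remove from $\sigma(u)$ the longest final segment of nodes $x$ for which $(c(v),c(x))$ is admissible, and append $v$. Draw edges to $v$ from all nodes of $\sigma(u)$, and from $v$ to all removed nodes.

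By induction, $h(x)Rh(v)$ for all $x$ in $\sigma(u)$. Indeed, for consecutive entries $x,x'$ of $\sigma(u)$ we have $h(x)Rh(x')$, while $(c(x'),c(x))$ is not admissible. So $h(x)Sh(x')$ and $\Out(h(x'))\subseteq\Out(h(x))$. We have therefore built a replica.

If $x$ has a strict edge to $v$, then $\sigma(x)$ is a proper prefix of $\sigma(v)$. So $x$ sees the nodes removed at $v$, which follow $x$ in $\sigma(u)$. It also sees the other successors of $v$, since every list containing $v$ contains $x$. This proves (S1). Finally, let $x_i,x_j$ be entries of one list with equal colors and $i<j$. Then $(c(x_{i+1}),c(x_i))$ is admissible, by the edge from $x_i$ to $x_j$ if $j=i+1$, and by the edge from $x_{i+1}$ to $x_j$ otherwise. This is impossible. So lists, and with them strict paths, have bounded length.\qed
\end{proof}

The other four conditions share one structural fact. Let $\Fut(y)$ consist of $y$ and the worlds reachable from it by strict paths. Write $w\bowtie y$ if $w'\sim y'$ for all $w'\in\Fut(w)$ and $y'\in\Fut(y)$.

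\begin{lemma}\label{future}
Under (S5), if $xSy$, $w\sim x$, and $w\sim y$, then $w\bowtie y$.
\end{lemma}
\begin{proof}
Let $ySz$. From $yRw$ we get $wRz$. If this edge were strict, $wRx$ would give $xRz$, and then $xSy$ would give $zRy$, which is false. So $w\sim z$. By induction, $w\sim v$ for all $v\in\Fut(y)$.

Now let $v\in\Fut(y)$ and $wSw'$. Choose $v^-\in\Fut(y)\cup\{x\}$ with $v^-Sv$. As $w$ sees $v$ and $v^-$, both see $w'$. From $v^-Sv$ we then get $w'Rv$. So $v\sim w$ and $v\sim w'$. The first paragraph, applied to the edge $wSw'$, gives $v\sim w''$ for all $w''\in\Fut(w')$.\qed
\end{proof}

\begin{lemma}
Condition (S5) is tame.
\end{lemma}
\begin{proof}
Any $y,y'\in S(x)$ satisfy $y\sim y'$. Join them unless $y\bowtie y'$, and call the connected components of this graph the \emph{blocks} of $x$. We claim:
\begin{quote}
If $Y$ is a block of $x$ and $w\sim x$, then $Y$ is a block of $w$, or $w\bowtie y$ for all $y\in Y$.
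\end{quote}
The world $w$ sees each $y\in Y$, so $wSy$ or, by Lemma~\ref{future}, $w\bowtie y$. If $wSy$ and $w\bowtie y'$, then $y\bowtie y'$. By connectedness, the same alternative holds throughout $Y$. In the first case $Y$ lies in a block $Y'$ of $w$. Exchanging $x$ and $w$ gives $Y'\subseteq S(x)$, so $Y'=Y$.

The \emph{summary} of a block $Y$ is the pair of sets $c(Y)$ and $c(\bigcup_{y\in Y}\Fut(y))$. For each summary $s$ that occurs, fix one block with that summary and a finite subset $Y_s$ of it that has the same colors. Let $R'$ consist of
\begin{enumerate}
\item[(i)] the symmetric edges of $R$;
\item[(ii)] the pairs $(v,w)$ such that all pairs in $c(\Fut(v))\times c(\Fut(w))$ are admissible in both directions;
\item[(iii)] the pairs $(x,y)$ with $y\in Y_s$, where $s$ is the summary of a block of $x$.
\end{enumerate}
This defines a replica, and only edges of kind (iii) can be strict. Let $(x,y)$ be such an edge, arising from a block $Y$ with summary $s$. We show that $xR'w$ implies $wR'y$.

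If $(x,w)$ has kind (i), then $(w,y)$ has kind (iii) or (ii) by the claim. If $(x,w)$ has kind (ii), so does $(w,y)$, because $c(\Fut(y))\subseteq c(\Fut(x))$. If $(x,w)$ has kind (iii) with summary $s$, then $w,y\in Y_s$, so $w\sim y$. If it has kind (iii) with another summary, it arises from another block of $x$. All worlds of that block are $\bowtie$-related to all of $Y$, so $(w,y)$ has kind (ii).

Thus $R'$ satisfies (S5). Its strict edges end in a finite set, so they form a shallow relation, and Lemma~\ref{transport} applies.\qed
\end{proof}

\begin{lemma}
Condition (S6) is tame.
\end{lemma}
\begin{proof}
We define a partial map $p$ on the unraveling such that $h(p(v))\,S\,h(v)$. It is undefined at roots. Let $v$ be a child of $u$. If $h(u)Sh(v)$, put $p(v)=u$. If $h(u)\sim h(v)$, $p(u)$ is defined, and $h(p(u))Sh(v)$, put $p(v)=p(u)$. Otherwise $p(v)$ is undefined, and we call $v$ a \emph{border node} if $p(u)$ is defined.

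For a border node, (S6) gives $h(p(u))Rh(v)$, and this edge is symmetric. Lemma~\ref{future} for the converse frame gives $h(v)\sim h(p^i(u))$ whenever $p^i(u)$ is defined.

Draw an edge from $p(v)$ to $v$, and a loop at $v$ if $h(v)$ is reflexive. Draw symmetric edges between a node $u$ and its child $v$ if $h(u)\sim h(v)$, and between each border child of $u$ and all $p^i(u)$. Then $h$ preserves edges and all forest edges are present, so we have a replica.

Every strict edge leads from some $p(y)$ to $y$, and then $y$ is not a border node. A predecessor of $y$ is $p(y)$ itself, a node $v$ with $p(v)=p(y)$, or a border child of a node $u$ with $y=p^i(u)$ for some $i\ge0$. The node $p(y)$ sees all of these; it has a loop because under (S6) strict edges start at reflexive worlds. So (S6) holds. Label each node by the case that defined $p$ and by its reflexivity. The edges are then monadic second-order definable, and Lemma~\ref{criterion} applies.\qed
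\end{proof}

\begin{lemma}\label{s78}
Conditions (S7) and (S8) admit filtration.
\end{lemma}
\begin{proof}
It suffices to treat (S7). Let $vQw$ mean $\neg wRv$. The frame $(W,Q)$ has the same strict edges as $(W,R)$, and it satisfies (S5). Write $\approx$ for its symmetric edges. Two applications of (S5) in each direction give
\begin{equation}\label{shift}
v\approx w,\quad vSv',\quad wSw'\quad\Longrightarrow\quad v'\approx w'.
\end{equation}

Let $Y$ be the set of worlds $y$ having an $R$-predecessor $x$ such that $(c(y),c(x))$ is not admissible. If $y'$ has the color of $y$, then $xSy$ and $xQy'$, so $y'Qy$. Hence worlds of $Y$ of equal color are $\approx$-related. We show that $T=\{(y,x)\mid y\in Y,\ xSy\}$ is shallow.

Let $y_0S\cdots Sy_n$ be a path in $Y$ with $n\ge1$ and $c(y_0)=c(y_n)$. From $y_0\approx y_n$ we get $y_nQy_1$. If $y_n\approx y_1$, Lemma~\ref{future} would give $y_n\approx y_{n-1}$. So $y_nSy_1$, and $y_1,\dots,y_n$ lie in one strong component of $T$. With $k$ colors, a $T$-path thus meets at most $2k+1$ components.

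Next let $x,y,y'$ lie in one component, with $xSy$ and $c(y)=c(y')$. Take closed strict paths of equal positive length from $y$ and from $y'$, with last edges $xSy$ and $x'Sy'$. Since $y\approx y'$, repeated use of~\eqref{shift} gives $x\approx x'$, and so $xQy'$. If $x\approx y'$, Lemma~\ref{future} would give $x\approx y$. So $xSy'$. Thus the color of a world determines its $T$-successors within its component, and $T$ is shallow.

Take the quotient by a $T$-regular refinement of $c$ that records $Y$. Add the reverse of every edge that ends in a class outside $Y$. By the definition of $Y$, this is a filtration for $c$. Let an edge from class $A$ to class $B$ be strict. Then $B\subseteq Y$, and by regularity every $y\in B$ has a strict predecessor $x\in A$. No added edge starts in $B$, so an edge from $B$ to a class $C$ comes from some $yRz$ with $y\in B$ and $z\in C$. Now (S7) gives $zRx$, which is an edge from $C$ to $A$.\qed
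\end{proof}

\subsection{Clauses about adjacency}

Three clauses require two worlds with a common neighbor to be adjacent.

\begin{lemma}\label{semi}
The clauses $xRz\wedge yRz\rightarrow xRy\vee yRx$ and $xRy\wedge xRz\rightarrow yRz\vee zRy$ are tame.
\end{lemma}
\begin{proof}
Under the first clause, every world with a successor is reflexive. The unraveling with loops at all inner nodes is then a replica that satisfies the clause.

For the second, let $xR'y$ mean that there is a path $xRy_0R\cdots Ry_m=y$, with $m\ge0$, in which all $y_i$ have the same color. This gives a replica. Given a second such path $xRz_0R\cdots Rz_n$, the worlds $y_0,z_0$ are adjacent. Take adjacent $y_i,z_j$ with $i+j$ maximal, say $y_iRz_j$. If $i<m$, then $y_{i+1},z_j$ would be adjacent. So $i=m$ and $y_mR'z_n$. Hence $R'$ satisfies the clause. It also satisfies the forward clause $xR'y\wedge yR'z\wedge c(y)=c(z)\rightarrow xR'z$.

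Apply Lemma~\ref{maximal} to $(W,R',c)$. Two successors of a world of $F^\circ$ are adjacent. If they have the same color, their predecessor sets in $F^*$ are comparable, so they coincide. The out-degree of $F^\circ$ is thus at most the number $k$ of colors, and cliques in its underlying graph have at most $2k+1$ vertices.

A graph is \emph{1-perfectly orientable} if it has an orientation in which all out-neighborhoods are cliques. Dropping loops and one direction of each symmetric edge shows that the graph of $F^\circ$ has this property. For finite such graphs, treewidth is bounded by a function of the clique number~\cite{DMS21}. A treewidth bound on all finite subgraphs holds for the whole graph~\cite{Tho89}. So Lemma~\ref{criterion} applies to a countable subframe of $F^\circ$ that is a replica.\qed
\end{proof}

\begin{lemma}\label{quasi}
The clause $xRy\wedge yRz\rightarrow xRz\vee zRx$ admits filtration.
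\end{lemma}
\begin{proof}
In this proof, all frames and filtrations are to satisfy the clause. We show that finite frames with at most $k$ colors have filtrations with at most $f(k)$ worlds, for some $f$. This suffices. There are finitely many colored frames of that size with admissible edges, so one of them receives homomorphisms from all finite subframes of a given frame. By compactness it receives one from the whole frame, and we restrict to the image.

A \emph{module} is a set $Z$ such that each world outside $Z$ sees all or none of $Z$, and is seen by all or none of $Z$. By the clause, strong components are modules, and the edges between distinct components form a transitive relation. The \emph{parts} of a strong component are the connected components of its non-adjacency graph. If $x,x'$ are non-adjacent and $y$ is adjacent to both, then $xRy$ forces $x'Sy$, and $yRx$ forces $ySx'$. So parts are modules, and a part with a symmetric edge to the outside is a single reflexive world. By the structure theorem of Bang-Jensen and Huang for quasi-transitive digraphs~\cite{BH95}, a finite strong component with at least two worlds has at least two parts.

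For $k=1$ take the quotient. Let $k\ge2$ and assume that $f(k-1)$ exists.

\emph{Step 1: one strong component whose parts each have fewer than $k$ colors.} Call a part \emph{unique} if no other part has the same set of colors. There are at most $2^k$ unique parts. Replace each by a filtration with at most $f(k-1)$ worlds, keeping it a module. Identify the remaining worlds when they have the same color and the same edges to and from the unique parts. Draw all admissible edges between the resulting classes. Any two of these classes, equal or not, are adjacent, because their colors occur in distinct parts. So a non-adjacent pair lies in the filtration of one unique part. No path of length two joins the pair inside that filtration. Such a path through the outside would make the part a single reflexive world, which has no non-adjacent pair.

\emph{Step 2: any frame whose parts each have fewer than $k$ colors.} Replace each strong component $C$ by its filtration $F_C$ from Step 1. Let $\mu(C)$ be the set of colors that $C$ sees outside itself. Identify components with isomorphic $F_C$ and equal $\mu(C)$. Draw all edges from $F_C$ to $F_{C'}$ whenever $c(C')\cup\mu(C')\subseteq\mu(C)$. This relation on components is transitive, contains the original one, and gives only admissible edges. So we obtain a filtration of bounded size.

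\emph{Step 3: the general case.} Consider the partitions $W=U^+\cup W_0\cup U^-$ such that every color in $U^+$ is admissible before every color, every color in $U^-$ is admissible after every color, and there are no edges from $W_0$ to $U^+$ or from $U^-$ to $W_0$. One example is $W_0=W$. Choose one with $W_0$ minimal.

Suppose that a part $Z$ of the subframe $W_0$ has $k$ colors. Then $|Z|\ge2$, so some world of $W_0\setminus Z$ is adjacent to $Z$, and none is joined to it symmetrically. Among these worlds, move those that see $Z$ to $U^+$ and those seen by $Z$ to $U^-$. A world of $W_0$ that sees a new member of $U^+$ lies outside $Z$ and is adjacent to $Z$, so it has been moved as well. The same holds conversely for $U^-$. This contradicts minimality.

So Step 2 applies to $W_0$. Add one world for each color of $U^+$ and one for each color of $U^-$, and keep the images of all edges. Let the former worlds see everything and the latter be seen by everything. A non-adjacent pair now lies in the image of $W_0$, and so does the middle of any path of length two that joins it. Hence the clause holds.\qed
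\end{proof}

\subsection{The remaining clauses}\label{rest}

Up to renaming, there are four clauses with two negative literals and one positive literal whose graph is a triangle. We call them \emph{Horn triangles}. They are transitivity, the Euclidean clause $xRy\wedge xRz\rightarrow yRz$, its converse, and the cyclic clause $xRy\wedge yRz\rightarrow zRx$.

\begin{lemma}\label{guard}
Let $\htau$ be a Horn triangle, $v$ one of its variables, and $P$ a union of color classes. If $\htau$ holds whenever $v\in P$, then the same is true in some filtration. Unless $\htau$ is transitivity, this filtration can be the quotient by a finer coloring.
\end{lemma}
\begin{proof}
Let $\htau$ be $xRy\wedge yRz\rightarrow xRz$. Let $\mu(a)$ be the set of colors seen by a world $a$, and $\rho(a)$ the set of colors reachable from $a$ in one or more steps. Identify worlds that agree on $c,\mu,\rho$. If $v=x$, draw an edge from $a$ to $b$ when $c(b)\in\mu(a)$ and $\rho(b)\subseteq\rho(a)$. This works because $\mu=\rho$ on $P$. The case $v=z$ is the converse. If $v=y$, draw the edge when $c(b)\in\mu(a)$ and, in case $b\in P$, also $\mu(b)\subseteq\mu(a)$.

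Next we observe that Euclidean and cyclic relations are shallow. In the Euclidean case, $xRyRz$ implies $y\sim z$ and $\Out(y)=\Out(z)$. In the cyclic case, every path with at least two edges stays in one strong component. A path $x_0R\cdots Rx_4$ gives $x_4Rx_2Rx_0$ and hence $x_0Rx_4$. So every path of length $1$ modulo $3$ can be replaced by an edge. Inside a component, each edge is reversed by a path of length two. Two worlds of a component that are reached from a fixed one by paths of congruent lengths are therefore joined, in both directions, by paths of length $0$ modulo $3$. Thus they have the same successors.

Now let $\htau$ be one of the other three triangles, and let $m$ be the variable common to its premises. Choose a premise that contains $v$. Passing to the converse if necessary, we may assume that it has the form $mRa$. Then $\htau$ is Euclidean or cyclic. Let $T$ be the set of edges $(m,a)$ whose component $v$ lies in $P$. The subframe $P$ satisfies $\htau$, and worlds outside $P$ occur only at the ends of $T$-paths. So $T$ is shallow. In the quotient by a $T$-regular refinement, consider an instance of the premises with $v\in P$. Lift the other premise first. By regularity, $mRa$ lifts with the same representative of $m$. The conclusion follows from $\htau$ in the frame.\qed
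\end{proof}

\begin{lemma}\label{square}
A clause consisting of negative literals on $\{x,y\}$ and $\{y,z\}$ and positive literals on $\{x,w\}$ and $\{z,w\}$ is tame.
\end{lemma}
\begin{proof}
Suppose that the premise is $yRx\wedge yRz$. Taking $x=z$ shows that a world with a predecessor is adjacent to all worlds, itself included. So any two such worlds have a common predecessor, namely one of the two. We may therefore replace the premise by $yRx\wedge y'Rz$, which makes the clause acyclic. The premise $xRy\wedge zRy$ is the converse. There remains the premise $xRy\wedge yRz$, with four conclusions.

\emph{Conclusion $xRw\vee zRw$.} Taking $x=z$ shows that a world on a symmetric edge sees everything. Suppose that $xRyRz$ and $x$ does not see everything. Then $\neg yRx$, so $y$ does not see everything, and in turn neither does $z$. Thus $x$ and $z$ are irreflexive. Now $w=x$ and $w=z$ give $x\sim z$, a contradiction. The clause is therefore equivalent to the acyclic clause $xRy\wedge yRz\rightarrow xRw$. The conclusion $wRx\vee wRz$ is the converse case.

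\emph{Conclusion $wRx\vee zRw$.} Taking $w=y$ shows that no two strict edges are consecutive. Taking $x=z$ shows that a world on a symmetric edge is reflexive and adjacent to all worlds. Suppose that there is a path of length two. Then there is such a world $a$. Any world $b$ satisfies $aRaRb$ or $bRaRa$, and $w=b$ shows that $b$ lies on a symmetric edge. So all worlds are adjacent. A failure of $wRx'\vee z'Rw$ would now give $x'SwSz'$. Hence the clause is equivalent to the acyclic clause $xRy\wedge yRz\rightarrow wRx'\vee z'Rw$.

\emph{Conclusion $xRw\vee wRz$.} This forward clause says that $\In(y)\subseteq\In(w)$ or $\Out(y)\subseteq\Out(w)$, for all $y,w$. It holds in $F^*$, so worlds of $F^\circ$ of equal color have the same successors. The quotient of $F^\circ$ is then a bounded morphic image, and so a finite replica that satisfies the clause.\qed
\end{proof}

\begin{theorem}\label{clauses}
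Every clause of size at most four is tame.
\end{theorem}
\begin{proof}
We may assume that no atom is repeated, since otherwise the clause is valid or can be shortened. Horn, acyclic, and stable clauses are tame. So is a clause that contains $\neg xRx$, or both $\neg xRy$ and $\neg yRx$, because it holds in every unraveling.

Any other clause has two positive and two negative literals. The negative ones lie on pairs $\{m,a\}$ and $\{m,b\}$ with $m,a,b$ distinct, and both $a$ and $b$ occur in positive literals. If no positive literal lies on $\{a,b\}$, the graph can have a cycle only if the positive literals lie on $\{a,w\}$ and $\{b,w\}$ for a fourth variable $w$. This is Lemma~\ref{square}.

Otherwise the clause is $\htau\vee\lambda$ for a Horn triangle $\htau$ and an atom $\lambda$.
\begin{itemize}
\item If $\lambda$ shares no variable with $\htau$, the frame class is the union of two Horn classes, and we decide each separately.
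\item If $\lambda$ shares exactly one variable $v$ with $\htau$, it says that $v$ is reflexive, sees everything, or is seen by everything. Filtrations preserve these properties. Let $P$ be the set of worlds without the property, refine the coloring by $P$, and apply Lemma~\ref{guard}.
\item If $\lambda$ reverses a premise of $\htau$, apply Lemmas~\ref{s14}--\ref{s78}.
\item If $\lambda$ reverses the conclusion of $\htau$, apply Lemma~\ref{semi} or~\ref{quasi}.\qed
\end{itemize}
\end{proof}

\subsection{Removing the restriction to clauses}\label{conj}

Tameness of two clauses says nothing directly about their conjunction. A formula with four atoms, however, leaves little room for the clauses to differ. The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}
Every universal formula of size at most four over the basic frame language is tame.
\end{theorem}
\begin{proof}
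Push negations inward and distribute to obtain a conjunction of clauses. By Theorem~\ref{clauses} we may assume that there are several, so each has at most three literals. If all are acyclic, we are done. Otherwise the graph of some clause $\htau$ is a triangle. This clause omits just one literal $\lambda$ of the formula. Hence the formula has a single conjunction, with $\lambda$ as one argument. It is equivalent to $\htau\wedge\hkappa$, where $\hkappa$ consists of $\lambda$ and at most two literals of $\htau$.

Two Horn clauses are covered by Theorem~\ref{known}, and two stable clauses by Lemma~\ref{stable}. A Horn triangle together with a stable clause is also tame. For transitivity this is Theorem~\ref{known}, and otherwise it follows from Lemma~\ref{stable} and Lemma~\ref{guard} with $P=W$.

Suppose that $\htau$ has at least two negative literals. Then either $\hkappa$ is Horn, or $\htau$ is a Horn triangle and $\hkappa$ is stable. Suppose that $\htau$ has no negative literal. Then it implies reflexivity, so a literal $\neg vRv$ can be deleted, and both clauses are stable.

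There remains the stable clause $\htau=\neg xRz\vee\alpha\vee\beta$, where $\alpha$ is an atom on $\{x,y\}$ and $\beta$ an atom on $\{y,z\}$. Here $\hkappa$ is stable or a Horn triangle, except in two cases.

\emph{Case 1: $\hkappa$ contains $\neg xRz$ and $\neg zRx$.} We show that the frames are transitive. Up to converse, $\hkappa$ implies that every world on a symmetric edge sees everything. Suppose that $aRbRc$ and $\neg aRc$. Then $a$ is on no symmetric edge, so $\neg aRa$ and $\neg bRa$. Hence $b$ is on no symmetric edge, so $\neg bRb$ and $\neg cRb$. Put $x=a$ and $z=b$. If $\beta$ is $zRy$, then $y=a$ falsifies $\htau$. If $\beta$ is $yRz$, then $y=b$ does so when $\alpha$ is $yRx$, and $y=c$ does so when $\alpha$ is $xRy$. This is a contradiction, so Theorem~\ref{known} applies.

\emph{Case 2: $\lambda$ is $\neg vRv$.} Refine the coloring to record whether a world is reflexive, sees all worlds, is seen by all worlds, sees all reflexive worlds, and is seen by all reflexive worlds. Let $R'$ consist of all pairs of worlds with admissible colors, except for loops that are not in $R$. Then $R\subseteq R'$, and both relations have the same loops.

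Suppose that $x,y,z$ falsify $\htau$ for $R'$. They are not all equal, since $xR'z$. Choose an edge $x'Rz'$ with the colors of $x$ and $z$. Put $y'=x'$ if $y=x$, put $y'=z'$ if $y=z$, and put $y'=y$ otherwise. Each of $\alpha,\beta$ fails in $R'$ either as a loop at an irreflexive color or because its color pair is not admissible. So both fail in $R$ at $x',y',z'$, which contradicts $\htau$.

If $\hkappa$ does not contain $\neg xRz$, it clearly holds for $R'$. Otherwise suppose that $vR'v$ and $xR'z$, and choose $x'Rz'$ as above. Apply $\hkappa$ in $R$ to this edge. It follows that $\hkappa$ contains $\alpha$ or $\beta$, say $\alpha$, and that $\alpha$ holds between $x'$ and every world (every reflexive world, if $v$ is the variable $y$). The colors record this, so the same is true of $x$. Thus $R'$ satisfies $\hkappa$.

Finally, keep two worlds of each color, or one if there is only one. This subframe of $(W,R')$ is a finite replica that satisfies $\htau\wedge\hkappa$, and Lemma~\ref{criterion} applies.\qed
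\end{proof}

\end{document}
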